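\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\FF}{\mathbb F}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\cT}{\mathcal T}
\newcommand{\eps}{\epsilon}

\title[Distance and Decoding of Multislice Codes]{Minimum Distance of Multislice Codes\\ and Decoding on the Slice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

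\begin{abstract}
A multislice is the set of all words of a fixed composition. The multislice code of order $d$ consists of the sums of functions on this set that depend on at most $d$ coordinates each, and a bound on its distance is a Schwartz--Zippel lemma for the multislice. Amireddy, Behera, Srinivasan, and Sudan found this distance asymptotically for Boolean slices and for balanced multislices over a fixed alphabet. We determine it exactly for every composition, every order, and every abelian group of values. The proof adapts the shadows and retractions used by Barg, Gashi, and Xu for Coxeter codes. For Boolean slices we also give a polynomial-time algorithm that decodes up to half the minimum distance.
\end{abstract}

\maketitle

\section{Introduction}
Let $\mu=(\mu_1\ge\dots\ge\mu_s\ge1)$ be a partition of $n$. The \emph{multislice} $\Omega_\mu$ is the set of words $x\in[s]^n$ in which each letter $a$ occurs exactly $\mu_a$ times. It is the quotient of the symmetric group $S_n$ by a parabolic subgroup. For $s=2$ it is a slice of the Boolean cube, and for $\mu=(1^n)$ it is $S_n$ itself. We call $\mu$ \emph{balanced} if all its parts are equal.

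Fix a nonzero abelian group $G$. A \emph{$d$-junta} is a function of at most $d$ of the coordinates. For $0\le d<n$, the \emph{multislice code} of order $d$ is
\[
C_\mu(d):=\{f:\Omega_\mu\to G\mid f\text{ is a sum of $d$-juntas}\}.
\]
For $s=2$ this is the set of polynomials of degree at most $d$ on the slice. The weight $\wt(f)$ is the number of points at which $f$ is nonzero, and the distance $\dist(C_\mu(d))$ is the least weight of a nonzero codeword. On the full grid $[s]^n$, a Schwartz--Zippel argument shows that the corresponding code has relative distance $s^{-d}$. That argument loses information on a multislice, where the coordinates are dependent.

Amireddy, Behera, Srinivasan, and Sudan \cite{ABSS1,ABSS2} asked what the correct bound is. For $\mu=(n-k,k)$, they proved that the relative distance is at least $(k/n)^d(1-k^{-c})$ when $d\le k^c$, where $c>0$ is an absolute constant \cite{ABSS1}. This improved on the earlier bound $\dist\ge\binom{n-2d}{k-d}$ of \cite{ABPSS}. For balanced $\mu$ with $s$ and $d$ fixed, they proved that the relative distance is at least $s^{-d}-o(1)$ \cite{ABSS2}. Both proofs are spectral.

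Exact values are available at the two ends of the family. For $s=2$ and $G=\FF_2$, the codes are the spherically punctured Reed--Muller codes, whose distances were found by Dumer and Kapralova \cite{DK}. For $\mu=(1^n)$ and $G$ a field, the distance $(n-d)!$ follows from a theorem of Draisma, Kahle, and Wiersig \cite{DKW}; see Remark~\ref{rem:DKW}. To our knowledge, the distance has not been determined for general $\mu$, even asymptotically. We determine it in all cases.

For $1\le N\le n$, write $N=\mu_1+\dots+\mu_{q-1}+j$ with $1\le j\le\mu_q$, and put
\begin{equation}\label{eq:D}
M(\mu,N):=\frac{N!}{\mu_1!\cdots\mu_{q-1}!\,j!},\qquad
D(\mu,N):=\begin{cases}
2\binom{N-1}{\mu_1}&\text{if $q=2$ and $\mu_1=\mu_2$},\\
M(\mu,N)&\text{otherwise}.
\end{cases}
\end{equation}

\begin{theorem}\label{thm:main}
For every partition $\mu$ of $n$, every $0\le d<n$, and every nonzero abelian group $G$,
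\[
\dist(C_\mu(d))=D(\mu,n-d).
\]
\end{theorem}

In particular, if $d\le\mu_s$ and $\Omega_\mu$ is not a balanced Boolean slice, the relative distance is exactly
\[
\prod_{i=0}^{d-1}\frac{\mu_s-i}{n-i}.
\]

Our method comes from the work of Barg, Gashi, and Xu on Coxeter codes \cite{BGX}. They replace a codeword by a \emph{shadow}, formed by its sums over the cosets of a parabolic subgroup, at the largest rank for which these sums do not all vanish. They then \emph{retract} the shadow onto an apartment, where the vanishing of the coarser sums forces full support. We use signed sums over Young subgroups as shadows. Our retraction has a smaller Boolean slice as its target, and there the vanishing of the coarser sums yields a polynomial of low degree. This lets us remove one letter at a time. The resulting bound is sharp except in one situation on balanced multislices, which we settle with the Kruskal--Katona theorem.

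For Boolean slices the distance proof can be made algorithmic. Amireddy, Behera, Srinivasan, Sudan, and Willumsgaard \cite[Sec.~1.3]{ABSSW} asked whether the group-valued codes on the slice admit efficient decoding, local decoding, and list decoding. In Sec.~\ref{sec:decoding} we answer the first of these questions: for all $n,k,d$, one can decode up to half the distance in time polynomial in the block length.

\section{Preliminaries}
We index the coordinates by an arbitrary $n$-element set $V$. The group $S_V$ acts on words by $(\sigma x)_{\sigma(i)}=x_i$. For $B\subseteq V$, we regard $S_B$ as a subgroup of $S_V$ and set
\[
\alpha_B:=\sum_{\sigma\in S_B}\sgn(\sigma)\sigma\in\ZZ[S_V].
\]
Functions on $\Omega_\mu$ are extended additively to integer combinations of words. The restriction $f|_{x_i=a}$ is a function on a multislice with coordinate set $V\setminus\{i\}$. When we apply a result to a restriction, we reorder the letters by multiplicity without comment.

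The following facts are used below.
\begin{itemize}
\item[(F1)] If $0\le\nu_a\le\mu_a$ are integers with sum $N$, then $N!/\prod_a\nu_a!\ge M(\mu,N)$. Indeed, $\nu$ is majorized by $(\mu_1,\dots,\mu_{q-1},j)$, and the sequence $\log i!$ is convex.
\item[(F2)] For $m<N\le2m$ we have $2\binom{N-1}{m}=\frac{2(N-m)}{N}\binom Nm\le\binom Nm$, with equality at $N=2m$. Hence $D(\mu,N)\le M(\mu,N)$, and $D(\mu,N)$ is nondecreasing in $N$.
\item[(F3)] If $t\notin B$, then $\alpha_{B\cup\{t\}}=\bigl(1-\sum_{b\in B}(t\ b)\bigr)\alpha_B$. This is the decomposition of $S_{B\cup\{t\}}$ into left cosets of $S_B$; cf.\ \cite{Jucys}.
\item[(F4)] (Lov\'asz's form of the Kruskal--Katona theorem \cite[Problem 13.31(b)]{Lovasz}.) Let $\cT$ be a family of $k$-sets with $|\cT|=\binom\xi k$ for a real number $\xi\ge k$. Then the family $\partial\cT$ of all $(k-1)$-subsets of its members satisfies $|\partial\cT|\ge\binom{\xi}{k-1}$.
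\end{itemize}

\begin{proposition}\label{prop:upper}
The code $C_\mu(d)$ contains a word of weight $D(\mu,N)$, where $N=n-d$.
\end{proposition}

\begin{proof}
Fix $0\ne g\in G$. Prescribe the letters in $d$ coordinates so that the remaining letters have multiplicities $\mu_1,\dots,\mu_{q-1},j$. The indicator of this condition, multiplied by $g$, is a $d$-junta of weight $M(\mu,N)$.

Now let $q=2$ and $\mu_1=\mu_2=m$. Prescribe the positions of all $n-2m$ letters other than $1$ and $2$. Choose a set $E$ of $2m-N+1$ further coordinates, and let $y_i$ be the indicator of $x_i=1$. The polynomial $\prod_{i\in E}y_i-\prod_{i\in E}(y_i-1)$ has degree at most $2m-N$. It equals $\pm1$ if the $y_i$, $i\in E$, are all equal, and it vanishes otherwise. Multiplying it by $g$ and by the indicator of the prescription gives a sum of $d$-juntas of weight $2\binom{N-1}{m}$.
\end{proof}

\section{Shadows}\label{sec:shadows}
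For a set partition $\pi$ of $V$, let $|\pi|$ be its number of blocks, and put $S_\pi=\prod_{B\in\pi}S_B$ and $\alpha_\pi=\prod_{B\in\pi}\alpha_B$.

\begin{definition}
The \emph{$\pi$-shadow} of $f:\Omega_\mu\to G$ is the function
\[
x\mapsto f[x,\pi]:=f(\alpha_\pi x)=\sum_{\sigma\in S_\pi}\sgn(\sigma)f(\sigma x).
\]
The \emph{level} $L(f)$ is the least value of $|\pi|$ for which the $\pi$-shadow is not identically zero. We set $L(0)=\infty$.
\end{definition}

The functions of level at least $N$ form a group under addition. The vectors $\alpha_\pi x$ generalize the polytabloids that span a Specht module. Specht modules and their relatives, which lie on the dual side of our problem, were studied as codes in \cite{LZ}.

\begin{lemma}\label{lem:level}
If $f\ne0$, then $\mu_1\le L(f)\le n$. If $f$ is a sum of $d$-juntas, then $L(f)\ge n-d$.
\end{lemma}

\begin{proof}
The shadow for the partition into singletons is $f$ itself. If $|\pi|<\mu_1$, then every word $x$ is fixed by a transposition $\theta\in S_\pi$, and the terms $\sigma$ and $\sigma\theta$ of $f[x,\pi]$ cancel. If $f$ is a $d$-junta and $|\pi|<n-d$, then some block contains two coordinates outside the $d$ coordinates used by $f$. For the transposition $\theta$ of these two coordinates, the terms $\sigma$ and $\theta\sigma$ cancel.
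\end{proof}

By Proposition~\ref{prop:upper} and Lemma~\ref{lem:level}, Theorem~\ref{thm:main} is a consequence of the following statement.

\begin{theorem}\label{thm:level}
If $f:\Omega_\mu\to G$ is nonzero and $L(f)\ge N\ge1$, then $\wt(f)\ge D(\mu,N)$.
\end{theorem}

In this section we prove it for two letters. When coordinates $i\ne i'$ have been chosen, we write $f_{ab}$ for the restriction of $f$ to $x_i=a$, $x_{i'}=b$.

\begin{lemma}\label{lem:restrict}
Let $f:\Omega_\mu\to G$.
\begin{enumerate}
\item[\upshape(a)] We have $L(f|_{x_i=a})\ge L(f)-1$.
\item[\upshape(b)] For $a\ne b$, we have $L(f_{ab}-f_{ba})\ge L(f)-1$.
\item[\upshape(c)] If $f(x)=0$ whenever $x_i\ne b$, and $L(f)>\mu_b$, then $L(f|_{x_i=b})\ge L(f)$.
\end{enumerate}
\end{lemma}

\begin{proof}
A value of the $\pi$-shadow of $f|_{x_i=a}$ is a value of the shadow of $f$ for $\pi$ with the block $\{i\}$ adjoined. This proves (a). Adjoining the block $\{i,i'\}$ proves (b).

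For (c), let $g=f|_{x_i=b}$ and suppose that $g[x,\pi]\ne0$. By (a) we have $|\pi|\ge\mu_b$. Since $b$ occurs only $\mu_b-1$ times in $x$, some block $B$ of $\pi$ does not carry this letter. Form $\pi'$ by adding $i$ to $B$, and extend $x$ to $x'$ by $x'_i=b$. The terms of $f[x',\pi']$ with $\sigma(i)\ne i$ vanish, so $f[x',\pi']=g[x,\pi]\ne0$. Hence $|\pi|=|\pi'|\ge L(f)$.
\end{proof}

The \emph{$(r,k)$-slice} is the set of binary words with $r$ zeros and $k$ ones. For $r\ge k\ge0$, define
\[
\delta(r,k;N)=\delta(k,r;N):=\begin{cases}
1&\text{if }N\le r,\\
\binom Nr&\text{if }N>r>k,\\
2\binom{N-1}{r}&\text{if }N>r=k.
\end{cases}
\]
This agrees with $D((r,k),N)$ whenever the latter is defined.

\begin{lemma}\label{lem:delta}
Let $r\ge k$ and $r<N\le r+k$.
\begin{enumerate}
\item[\upshape(a)] Both $\delta(r-1,k;N)$ and $\delta(r,k-1;N)$ are at least $\delta(r,k;N)$.
\item[\upshape(b)] If $r\ne k+1$, then $\delta(r,k;N)=\delta(r-1,k;N-1)+\delta(r,k-1;N-1)$.
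\item[\upshape(c)] If $r=k+1$, then $\delta(r,k;N)=\binom{N-1}{k}+\binom{N-2}{k}+\binom{N-2}{k+1}\le2\binom{N-1}{k}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The equalities follow from the definition and Pascal's rule. The inequality in (c) holds because $\binom{N-1}{k+1}\le\binom{N-1}{k}$ for $N-1\le2k$. The nontrivial cases of (a) are $\binom N{r-1}\ge\binom Nr$ for $r\ge k+2$, which holds since $N<2r$; the inequality in (c) for $r=k+1$; and (F2) for $r=k$.
\end{proof}

The next result extends the binary distance formula of \cite{DK} to arbitrary $G$.

\begin{proposition}[Slice distance]\label{prop:slice}
If $f$ is a nonzero function on the $(r,k)$-slice and $L(f)\ge N$, then $\wt(f)\ge\delta(r,k;N)$.
\end{proposition}

\begin{proof}
We use induction on $n=r+k$. We may assume that $r\ge k$ and $r<N\le n$, so $k\ge1$.

Suppose that some restriction $f|_{x_i=a}$ is zero. The other restriction at $i$ is then nonzero and has level at least $N$ by Lemma~\ref{lem:restrict}(c), so Lemma~\ref{lem:delta}(a) gives the claim. We may therefore assume that all restrictions $f|_{x_i=a}$ are nonzero. If $r\ne k+1$, the claim follows from Lemmas~\ref{lem:restrict}(a) and~\ref{lem:delta}(b).

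Let $r=k+1$. If $f$ is constant, its weight is $\binom nr\ge\binom Nr$. Otherwise some transposition changes $f$, so we can choose $i,i'$ with $f_{01}\ne f_{10}$. These are functions on the $(k,k-1)$-slice, and Lemma~\ref{lem:restrict}(b) yields
\begin{equation}\label{eq:mixed}
\wt(f_{01})+\wt(f_{10})\ge\wt(f_{01}-f_{10})\ge\binom{N-1}{k}.
\end{equation}
Call a letter $a$ \emph{relevant} if $a=0$, or if $a=1$ and $N\ge k+3$. For a relevant $a$, the function $f_{aa}$ has level at least $N-2$. If it is nonzero, its weight is at least $\binom{N-2}{k}$ for $a=0$ and at least $\binom{N-2}{k+1}$ for $a=1$. The last number is zero when $1$ is not relevant. Thus, if $f_{aa}\ne0$ for every relevant $a$, then \eqref{eq:mixed} and Lemma~\ref{lem:delta}(c) finish the proof.

Finally, suppose that $f_{aa}=0$ for a relevant $a$, and let $b=1-a$. The nonzero function $f|_{x_i=a}$ vanishes unless $x_{i'}=b$. Its level is at least $N-1$, which exceeds the multiplicity of $b$ because $a$ is relevant. By Lemma~\ref{lem:restrict}(c), $f_{ab}$ is a nonzero function of level at least $N-1$. The same holds for $f_{ba}$, so $\wt(f)\ge2\binom{N-1}{k}\ge\delta(r,k;N)$.
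\end{proof}

Applied to juntas, Proposition~\ref{prop:slice} gives a weighted Schwartz--Zippel inequality on the cube. Let $r$ be given, let $T$ be a set of size $k\le r$, and let $p$ be a $G$-valued function on the subsets of $T$. Put
\[
\|p\|:=\sum_{P\subseteq T:\ p(P)\ne0}\binom r{|P|}.
\]

\begin{corollary}\label{cor:cube}
Let $p(P)=\sum_{Q\subseteq P}c_Q$, where $c_\varnothing\ne0$ and $c_Q=0$ whenever $|Q|>r+k-N$. Then $\|p\|\ge\delta(r,k;N)$.
\end{corollary}

\begin{proof}
Consider the $(r,k)$-slice with coordinate set $T\sqcup[r]$, and let $f(x)=p(\{t\in T:x_t=0\})$. This is a nonzero sum of $(r+k-N)$-juntas, so $L(f)\ge N$. Each $P\subseteq T$ arises from exactly $\binom r{|P|}$ words, so $\wt(f)=\|p\|$.
\end{proof}

\section{Minimum distance of multislice codes}\label{sec:distance}
We now prove Theorem~\ref{thm:level} by induction on the number of letters. Lemma~\ref{lem:retraction} counts the positions of the last letter that leave a function of least level, and the induction hypothesis bounds the weight of each such function. The one case in which the product of these bounds is too small is treated in Sec.~\ref{sec:critical}.

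\subsection{The retraction}
Let $s\ge2$, $k=\mu_s$, and $\mu'=(\mu_1,\dots,\mu_{s-1})$, and let $f:\Omega_\mu\to G$ be nonzero. For a $k$-subset $T\subseteq V$, the \emph{fiber} $f_T$ is the restriction of $f$ to the words that carry the letter $s$ on $T$. It is a function on $\Omega_{\mu'}$ with coordinate set $V\setminus T$, and $\wt(f)=\sum_T\wt(f_T)$. Set
\begin{equation}\label{eq:rT}
r:=\min_TL(f_T),\qquad\cT:=\{T:L(f_T)=r\}.
\end{equation}
By Lemma~\ref{lem:level}, we have $k\le\mu_1\le r\le n-k$.

\begin{definition}
A \emph{base} for $f$ consists of a set $T\in\cT$, a word $x\in\Omega_\mu$ carrying $s$ on $T$, and a partition $\pi=\{B_1,\dots,B_r\}$ of $V\setminus T$ with $f(\alpha_\pi x)\ne0$. The associated \emph{retraction} is the map
\[
\rho(T'):=\bigl(T\setminus T',\ \{\beta\in[r]:T'\cap B_\beta\ne\varnothing\}\bigr),
\]
defined on the $k$-sets $T'$ that meet each $B_\beta$ in at most one point.
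\end{definition}

The map $\rho$ collapses each block to a point. Its values are pairs $(P,R)$ with $P\subseteq T$, $R\subseteq[r]$, and $|P|=|R|$, and these pairs correspond to the points of an $(r,k)$-slice.

Fix a base. For an injection $\tau:T\to[r]$ and a set $Q\subseteq T$, let $\pi_{\tau,Q}$ be the partition of $V$ obtained by adding each $t\in Q$ to $B_{\tau(t)}$ and making the other elements of $T$ singletons. It has $r+k-|Q|$ blocks. Define
\begin{equation}\label{eq:ptau}
p_\tau(P):=\sum_{Q\subseteq P}c_{\tau,Q},\qquad c_{\tau,Q}:=(-1)^{|Q|}f[x,\pi_{\tau,Q}].
\end{equation}
By the choice of the base and the definition of the level,
\begin{equation}\label{eq:coeff}
c_{\tau,\varnothing}\ne0,\qquad c_{\tau,Q}=0\quad\text{for }|Q|>r+k-L(f).
\end{equation}
Probabilities and expectations below refer to a uniformly random injection $\tau$.

\begin{lemma}[Retraction onto a slice]\label{lem:retraction}
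For every base the following hold.
\begin{enumerate}
\item[\upshape(a)] If $p_\tau(P)\ne0$, then $(T\setminus P)\cup\{b_t:t\in P\}\in\cT$ for some choice of elements $b_t\in B_{\tau(t)}$.
\item[\upshape(b)] We have $|\cT|\ge\EE\|p_\tau\|$.
\item[\upshape(c)] We have $L(f)\le r+k$, and $\|p_\tau\|\ge\delta(r,k;L(f))$ for every $\tau$. Hence $|\cT|\ge\delta(r,k;L(f))$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $J_t=\sum_{b\in B_{\tau(t)}}(t\ b)$. The sets $B_{\tau(t)}\cup\{t\}$ are pairwise disjoint, so the $J_t$ commute, and (F3) gives $\alpha_{\pi_{\tau,Q}}=\prod_{t\in Q}(1-J_t)\,\alpha_\pi$. Since $\sum_{Q\subseteq P}\prod_{t\in Q}(J_t-1)=\prod_{t\in P}J_t$, we obtain
\[
p_\tau(P)=f\Bigl(\prod_{t\in P}J_t\,\alpha_\pi x\Bigr)=\sum_\omega f(\alpha_{\omega\pi}\,\omega x).
\]
Here $\omega$ runs over the products $\prod_{t\in P}(t\ b_t)$ with $b_t\in B_{\tau(t)}$. The word $\omega x$ carries $s$ on $\omega T$, and $\omega\pi$ is a partition of $V\setminus\omega T$ into $r$ blocks. If the term indexed by $\omega$ is nonzero, then $L(f_{\omega T})\le r$, and so $\omega T\in\cT$.

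(b) By (a), $p_\tau(P)\ne0$ implies that $(P,\tau(P))$ is the image under $\rho$ of a member of $\cT$. Therefore at most $|\cT|$ terms are nonzero in the sum
\[
\EE\|p_\tau\|=\sum_{(P,R)}\binom r{|P|}\Pr\bigl[\tau(P)=R,\ p_\tau(P)\ne0\bigr].
\]
Each term is at most $1$, because $\tau(P)$ is a uniformly random $|P|$-subset of $[r]$.

(c) This follows from \eqref{eq:coeff}, Corollary~\ref{cor:cube}, and (b).
\end{proof}

\begin{remark}
Averaging over random cubes through a point of the support is also a step in \cite{ABSS1}, where the points of the cube are counted with equal weights. The weights $\binom r{|P|}$ are what allows our average to be sharp.
\end{remark}

\begin{lemma}\label{lem:arith}
Let $s\ge3$, $\mu_1\le r\le n-k$, and $r<N\le r+k$. Then
\[
\delta(r,k;N)\,D(\mu',r)\ge D(\mu,N),
\]
except possibly when
\begin{equation}\label{eq:critical}
\mu=(k^s),\qquad k<r<2k,\qquad N=r+k.
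\end{equation}
\end{lemma}

\begin{proof}
If $r=k$, then $\mu=(k^s)$ and $N\le2k$, so $\delta(r,k;N)=D(\mu,N)$. Let $r>k$, so that $\delta(r,k;N)=\binom Nr$. If $D(\mu',r)=M(\mu',r)$, then the product is a multinomial coefficient as in (F1), with last entry $N-r\le k$. It is therefore at least $M(\mu,N)\ge D(\mu,N)$.

In the remaining case $\mu_1=\mu_2=m$ and $m<r<2m$. Put $a=r-m$ and $b=N-r$, so that $1\le a<m$ and $1\le b\le k\le m$. The product equals
\[
\binom Nr\cdot2\binom{r-1}{m}=\frac2r\cdot\frac{N!}{m!\,(a-1)!\,b!}.
\]
If $N\le2m$, this is at least $\frac2N\cdot\frac{N!}{m!\,(a+b-1)!}=D(\mu,N)$.

Otherwise $N=2m+j$ with $1\le j=a+b-m<b\le\mu_3$, and $D(\mu,N)=N!/(m!\,m!\,j!)$. If $b=m$, then $k=m$ and \eqref{eq:critical} holds. If $b<m$, then $a-1$ and $b$ are at most $m-1$ and have sum $m-1+j$. By (F1), $(a-1)!\,b!\le(m-1)!\,j!$. Together with $2/r\ge1/m$, this proves the inequality.
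\end{proof}

\subsection{The balanced case}\label{sec:critical}
Under \eqref{eq:critical}, the desired bound is $\binom Nk\binom rk$. Lemma~\ref{lem:retraction} supplies $\binom Nk$ fibers, but a fiber may have weight as small as $2\binom{r-1}{k}<\binom rk$. We show that light fibers force $\cT$ to be larger. Throughout this subsection we assume that $s\ge3$ and that \emph{Theorem~\ref{thm:level} holds for all partitions with fewer than $s$ parts}.

\begin{definition}
A set $I$ \emph{pierces} a nonzero function $g$ if $I$ meets every block of every partition $\pi$ such that $|\pi|=L(g)$ and the $\pi$-shadow of $g$ is nonzero.
\end{definition}

Such a set has at least $L(g)$ elements. We allow it to contain elements that are not coordinates of $g$.

\begin{lemma}\label{lem:pierce}
Let $2\le u<s$, and let $g$ be a function on $\Omega_{(k^u)}$ of level $N$, where $k<N<2k$. If $I$ pierces $g$, then
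\[
\wt(g)\ge\frac{2N-|I|}{N}\binom Nk.
\]
\end{lemma}

\begin{proof}
Put $j=N-k$ and $h=2k-|I|$, so that the claimed bound is $\frac{2j+h}{N}\binom Nk$. It is at most $\binom Nk$, since $|I|\ge N$. For $h\le0$ it follows from Theorem~\ref{thm:level} and (F2), so let $h\ge1$.

We use induction on $u$. Define $r$ and $\cT$ for $g$ by \eqref{eq:rT}. For any base $(T,x,\pi)$, let $v$ be the number of blocks of $\pi$ disjoint from $I$, and let $v'=|T\setminus I|$. Then
\begin{equation}\label{eq:vv}
v+v'\ge r+k-|I|\ge h.
\end{equation}
Because $I$ pierces $g$, the coefficients in \eqref{eq:ptau} satisfy
\begin{equation}\label{eq:extra}
c_{\tau,Q}=0\quad\text{if $|Q|\ge r+k-N$ and some block of $\pi_{\tau,Q}$ is disjoint from $I$}.
\end{equation}

\emph{Case 1: $r=k$.} This is the only possibility when $u=2$. Fix a base. Every $\tau$ is a bijection, so by \eqref{eq:vv} there is $t\in T$ such that $\{t\}$ or $B_{\tau(t)}$ is disjoint from $I$. Both sets are blocks of $\pi_{\tau,Q}$ whenever $t\notin Q$. By \eqref{eq:extra}, $c_{\tau,Q}=0$ for all $Q\subseteq T\setminus\{t\}$ with $|Q|>k+(k-1)-N$. Corollary~\ref{cor:cube}, applied to the restriction of $p_\tau$ to the subsets of $T\setminus\{t\}$, gives $\|p_\tau\|\ge\delta(k,k-1;N)=\binom Nk$. Hence $\wt(g)\ge|\cT|\ge\binom Nk$ by Lemma~\ref{lem:retraction}(b).

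\emph{Case 2: $r>N$.} Here $u\ge3$, and any nonzero fiber has weight at least $D((k^{u-1}),N+1)=2\binom Nk$.

\emph{Case 3: $k<r\le N$.} Again $u\ge3$. Put $a=r-k$, so that $1\le a\le j$. We will use the relations
\[
\binom Nr\binom rk=\binom Nk\binom ja,\qquad
\binom N{r-1}\binom{r-1}k=\binom Nk\binom j{a-1},\qquad
a\binom ja\ge j.
\]
Suppose first that $I$ pierces $g_T$ for every $T\in\cT$. By Lemma~\ref{lem:retraction}(c) and the induction hypothesis,
\[
\wt(g)\ge\binom Nr\cdot\frac{2a+h}{r}\binom rk=\binom Nk\binom ja\frac{2a+h}{r}\ge\frac{2j+h}{N}\binom Nk.
\]

Otherwise there is a base with $v\ge1$. Call $\tau$ \emph{deficient} if there is a block $B_\beta$ disjoint from $I$ with $\beta\notin\tau(T\cap I)$. For such $\tau$, every $\pi_{\tau,Q}$ has a block disjoint from $I$. Then \eqref{eq:extra} and Corollary~\ref{cor:cube} give
\[
\|p_\tau\|\ge\delta(r,k;N+1)=\binom Nr+\binom N{r-1}.
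\]
For all other $\tau$ we still have $\|p_\tau\|\ge\binom Nr$.

A fixed block disjoint from $I$ is assigned an element of $T\setminus I$ with probability $v'/r$. Also, since $r>k$, we may choose a random index outside $\tau(T)$. This index is uniform in $[r]$, so its block is disjoint from $I$ with probability $v/r$. Either event makes $\tau$ deficient. By \eqref{eq:vv}, $\tau$ is therefore deficient with probability at least $h/(2r)$. Each fiber indexed by $\cT$ has weight at least $2\binom{r-1}{k}=\frac{2a}{r}\binom rk$, so Lemma~\ref{lem:retraction}(b) yields
\begin{align*}
\wt(g)&\ge\left(\binom Nr+\frac h{2r}\binom N{r-1}\right)\cdot2\binom{r-1}{k}\\
&=\frac1r\binom Nk\left(2a\binom ja+h\binom j{a-1}\right)\ge\frac{2j+h}{N}\binom Nk.\qedhere
\end{align*}
\end{proof}

\begin{proposition}\label{prop:critical}
Let $f$ have level $N$, let $r$ be given by \eqref{eq:rT}, and suppose that \eqref{eq:critical} holds. Then $\wt(f)\ge\binom Nk\binom rk=D(\mu,N)$.
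\end{proposition}

\begin{proof}
Write $r=k+j$ and $e=k-j$, so that $j,e\ge1$. For $S\in\partial\cT$, put
\[
\Lambda_S:=\{t\in V\setminus S:S\cup\{t\}\in\cT\},\qquad m_S:=|\Lambda_S|-r-1.
\]

We claim that $\Lambda_S\setminus\{t\}$ pierces $f_T$ whenever $T=S\cup\{t\}\in\cT$. Take any base $(T,x,\pi)$ and any block $B_\beta$, and choose $\tau$ with $\tau(t)=\beta$. Since $N=r+k$, Eq.~\eqref{eq:coeff} shows that $p_\tau$ is a nonzero constant. Lemma~\ref{lem:retraction}(a) with $P=\{t\}$ then gives $b\in B_\beta$ with $S\cup\{b\}\in\cT$, which proves the claim.

In particular, $m_S\ge0$. Lemma~\ref{lem:pierce} gives $\wt(f_T)\ge\frac{r-m_S}{r}\binom rk$, while Theorem~\ref{thm:level} for $\mu'$ gives $\wt(f_T)\ge\frac{2j}{r}\binom rk=\frac{r-e}{r}\binom rk$. With $m=\min(m_S,e)$, it follows that
\[
\sum_{t\in\Lambda_S}\wt(f_{S\cup\{t\}})\ge\frac{(r+1+m)(r-m)}{r}\binom rk
=\Bigl(r+1-\frac{m(m+1)}{r}\Bigr)\binom rk\ge\psi(m_S)\binom rk,
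\]
where
\[
\psi(\xi):=r+1-\frac{e+1}{r}\min(\xi,e).
\]
The function $\psi$ is convex and nonincreasing, and its least value is $\psi(e)=2j(2k+1)/r>0$. Let $\bar m$ be the average of $m_S$ over $\partial\cT$. Each member of $\cT$ contains $k$ sets $S$, so Jensen's inequality gives
\[
k\wt(f)\ge|\partial\cT|\,\psi(\bar m)\binom rk.
\]

By Lemma~\ref{lem:retraction}(c), $|\cT|\ge\binom Nr=\binom Nk$. Write $|\cT|=\binom{N+\xi}{k}$ with $\xi\ge0$. By (F4), we have $|\partial\cT|\ge\binom{N+\xi}{k-1}$, and hence
\[
r+1+\bar m=\frac{k|\cT|}{|\partial\cT|}\le N+\xi-k+1=r+1+\xi.
\]
Therefore
\[
k\wt(f)\ge\Phi(\xi)\binom rk,\qquad\text{where }\Phi(\xi):=\binom{N+\xi}{k-1}\psi(\xi).
\]
As $\Phi(0)=k\binom Nk$, it remains to prove that $\Phi(\xi)\ge\Phi(0)$.

The function $\Phi$ is nondecreasing for $\xi\ge e$. On $[0,e]$ it is a product of positive affine functions, so it is log-concave and attains its minimum at an endpoint. We thus only need $\Phi(e)\ge\Phi(0)$. Since $N+e=3k$, we have $\Phi(e)=\frac{2j}{k+j}\,k\binom{3k}{k}$. The required inequality is therefore $\gamma_j\le\gamma_k$, where $\gamma_i:=\frac{k+i}{2i}\binom{2k+i}{k}$. It holds because
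\[
\frac{\gamma_{i+1}}{\gamma_i}=\frac{i(2k+i+1)}{(i+1)(k+i)}=1+\frac{k(i-1)}{(i+1)(k+i)}\ge1\qquad(i\ge1).\qedhere
\]
\end{proof}

\subsection{Conclusion of the proof}
\begin{proof}[Proof of Theorems \ref{thm:level} and \ref{thm:main}]
We use induction on $s$. The case $s=1$ is trivial, and $s=2$ is Proposition~\ref{prop:slice}. Let $s\ge3$. By (F2) we may assume that $N=L(f)$. Define $r$ and $\cT$ by \eqref{eq:rT}.

If $r\ge N$, then $N\le n-k$, and any $T\in\cT$ gives $\wt(f)\ge\wt(f_T)\ge D(\mu',N)=D(\mu,N)$. If $r<N$, then Lemma~\ref{lem:retraction}(c) and the induction hypothesis give $N\le r+k$ and
\[
\wt(f)\ge\sum_{T\in\cT}\wt(f_T)\ge\delta(r,k;N)\,D(\mu',r).
\]
Lemma~\ref{lem:arith} now proves Theorem~\ref{thm:level} unless \eqref{eq:critical} holds, and Proposition~\ref{prop:critical} covers that case. Theorem~\ref{thm:main} follows by Lemma~\ref{lem:level} and Proposition~\ref{prop:upper}.
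\end{proof}

Table~\ref{table:values} lists some values. The entry for $\mu=(2,2,2)$ and $d=1$ is the smallest one whose proof uses Proposition~\ref{prop:critical}.

\begin{table}[ht]
\begin{tabular}{lccccc}
\toprule
$\mu$&$d=0$&$d=1$&$d=2$&$d=3$&$d=4$\\
\midrule
$(4,2)$&15&5&1&1&1\\
$(3,3)$&20&\textbf{8}&\textbf{2}&1&1\\
$(3,2,1)$&60&10&4&1&1\\
$(2,2,2)$&90&30&6&\textbf{2}&1\\
$(1^6)$&720&120&24&6&2\\
\bottomrule
\end{tabular}
\medskip
\caption{The distance of $C_\mu(d)$ for $n=6$. Boldface marks the values smaller than $M(\mu,n-d)$.}\label{table:values}
\end{table}

\begin{remark}\label{rem:DKW}
Let $G$ be a field and $f\in C_{(1^n)}(d)$. The polynomial $\sum_\sigma\sgn(\sigma)f(\sigma)\prod_iX_{i,\sigma(i)}$ has $\wt(f)$ terms and lies in the ideal generated by the $(n-d)$-minors of the matrix $X$. By \cite{DKW}, a nonzero element of this ideal has at least $(n-d)!$ terms. This is the known case of Theorem~\ref{thm:main} mentioned in the introduction.
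\end{remark}

\begin{remark}
Let $d\le k<n/2$, and consider the inclusion matrix whose rows and columns are indexed by the $k$-subsets and the $d$-subsets of $[n]$. Over any field, its column space lies in $C_{(n-k,k)}(d)$. Deleting fewer than $\binom{n-d}{k-d}$ rows therefore preserves the rank, while deleting the support of one column does not. Keevash asked for this statement in characteristic zero, and it was proved there for large $n$ by Grosu, Person, and Szab\'o \cite{GPS}. Over arbitrary fields, Plaza and Xiang \cite{PX} allowed the deletion of $(n-1)/k$ rows for $d<k$.
\end{remark}

\section{Decoding on the slice}\label{sec:decoding}
Dumer and Kapralova \cite{DK} described a recursive decoder for the binary codes on the slice. Our decoder is also recursive, works over any $G$, and follows the proof of Proposition~\ref{prop:slice}. That proof writes the distance as a sum of bounds for several pieces of a word. If the number of errors is less than half the distance, one of the pieces can be decoded, and we try each in turn.

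The difficulty is the case $r=k+1$, where the pair $i,i'$ in the proof depends on the codeword. Trying all pairs at each stage would be too slow. We instead keep a growing set $A$ of coordinates such that the error is known up to an $S_A$-invariant function. When $A=V$, a majority vote finishes the job.

We count an addition, a subtraction, or an equality test in $G$ as one step. We write $n=r+k$ and name the letters so that $r\ge k$.

\subsection{Reductions to smaller slices}
\begin{lemma}[Interpolation]\label{lem:interp}
Given $N$ and a function $f$ on the $(r,k)$-slice, one can compute a sum $h$ of at most $\binom nk$ explicit $(n-N)$-juntas such that $h=f$ if and only if $L(f)\ge N$. The number of steps is polynomial in $n$ and $\binom nk$.
\end{lemma}

\begin{proof}
Each junta will be an element of $G$ times the indicator of a partial assignment. If $N>n$, take $h=0$. If $N\le r$, then $k\le n-N$, and we take $h(x)=\sum_wf(w)\prod_{i:w_i=1}x_i$, the sum being over the slice.

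Otherwise choose a coordinate $i$. Let $h_0$ be the output for $f|_{x_i=0}$ and $N-1$, regarded as a function on the whole slice. Let $h_1$ be the output for $(f-h_0)|_{x_i=1}$ and $N$, and put $h=h_0+x_ih_1$. If $L(f)\ge N$, then by induction $f-h_0$ vanishes where $x_i=0$, and it has level at least $N$ by Lemma~\ref{lem:level}. Lemma~\ref{lem:restrict}(c) and induction now give $h=f$. The converse is Lemma~\ref{lem:level}. Each call splits its slice into two nonempty parts, so there are fewer than $2\binom nk$ calls and at most $\binom nk$ terms.
\end{proof}

\begin{definition}
An \emph{instance} on the $(r,k)$-slice is a tuple $(y,z,N,A)$, where $y,z$ are $G$-valued functions and $A\subseteq V$. A function $\eps$ is \emph{consistent} with it if
\[
L(y-\eps)\ge N\qquad\text{and}\qquad z-\eps\text{ is $S_A$-invariant}.
\]
It is a \emph{solution} if, in addition, $2\wt(\eps)<\delta(r,k;N)$.
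\end{definition}

By Proposition~\ref{prop:slice}, at most one function $\eps$ satisfies
\begin{equation}\label{eq:test}
L(y-\eps)\ge N,\qquad2\wt(\eps)<\delta(r,k;N),
\end{equation}
and Lemma~\ref{lem:interp} lets us test these conditions. Suppose that $\eps$ is consistent with $(y,z,N,A)$. We use four ways of forming a new instance.
\begin{itemize}
\item \emph{Restriction.} By Lemma~\ref{lem:restrict}(a), $\eps|_{x_i=a}$ is consistent with $(y|_{x_i=a},z|_{x_i=a},N-1,A\setminus\{i\})$.
\item \emph{Shadow.} By Lemma~\ref{lem:restrict}(b), $\eps_{01}-\eps_{10}$ is consistent with $(y_{01}-y_{10},z_{01}-z_{10},N-1,A\setminus\{i,i'\})$.
\item \emph{Completion.} Suppose that $\eps|_{x_i=a}$ is known and that $N$ exceeds the multiplicity of $b=1-a$. Let $h$ interpolate $(y-\eps)|_{x_i=a}$ with parameter $N-1$. Then $y-h-\eps$ has level at least $N$ and vanishes where $x_i=a$. By Lemma~\ref{lem:restrict}(c), $\eps|_{x_i=b}$ is consistent with $((y-h)|_{x_i=b},z|_{x_i=b},N,A\setminus\{i\})$.
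\item \emph{Enlargement.} Suppose that $i\in A$, $i'\notin A$, and $\eps_{01}-\eps_{10}$ is known. We then know $\eps(x)-\eps(\theta x)$ for all $x$, both for the transpositions $\theta\in S_A$ and for $\theta=(i\ i')$. These transpositions generate $S_{A\cup\{i'\}}$. Summing the differences along a spanning tree of each orbit gives a function $z'$ such that $\eps$ is consistent with $(y,z',N,A\cup\{i'\})$.
\end{itemize}

\subsection{The decoder}
To \emph{recover} a function means to call the decoder on the corresponding new instance. Later steps treat the output of that call as if it were correct.

\begin{quote}
\noindent\textbf{Recursive decoder for the $(r,k)$-slice.}\\
\emph{Input}: an instance $(y,z,N,A)$.\\
\emph{Output}: its solution, if there is one.
\begin{enumerate}
\item If $N\le r$, return $0$. If $N>n$, return $y$. If $A=V$, return $z$ minus its most frequent value. If $A=\varnothing$, replace $A$ by a singleton.
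\item If $r\ne k+1$, choose $i\in V$. For each $a\in\{0,1\}$, recover $\eps|_{x_i=a}$ by restriction and then the rest of $\eps$ by completion. This gives two candidates.
\item If $r=k+1$, choose $i\in A$ and $i'\notin A$.
\begin{enumerate}
\item Recover $\eps_{01}-\eps_{10}$ from the shadow, and then a candidate for $\eps$ by enlargement.
\item For each relevant letter $a$, as in the proof of Proposition~\ref{prop:slice}, put $b=1-a$ and recover $\eps_{aa}$ by restricting twice. Recover $\eps_{ab}$ by completion in the instance restricted to $x_i=a$. Then recover $\eps|_{x_i=b}$ by completion in the original instance. This gives a candidate. Exchange $i$ and $i'$ to obtain another.
\end{enumerate}
\item Return a candidate satisfying \eqref{eq:test}, or $0$ if there is none.
\end{enumerate}
\end{quote}

\begin{theorem}\label{thm:decoder}
Let $\mu=(n-k,k)$ with $1\le k\le n/2$. Let $y=f+\eps$, where $f\in C_\mu(d)$ and $2\wt(\eps)<\dist(C_\mu(d))$. On input $(y,0,n-d,\varnothing)$, the decoder returns $\eps$ in $\binom nk^{O(1)}$ steps, with an absolute constant in the exponent.
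\end{theorem}

\begin{proof}
Each recursive call decreases $n+|V\setminus A|$. We show by induction on this quantity that the decoder returns the solution $\eps$ of any instance that has one. The first two returns in Step (1) are clearly correct. For the third, $z-\eps$ is constant, and $\eps$ vanishes on more than half of the slice because $\delta(r,k;N)\le\binom nk$. In the other steps it suffices to show that $\eps$ is among the candidates.

In Step (2), Lemma~\ref{lem:delta}(b) shows that $\eps|_{x_i=a}$ solves the restricted instance for at least one $a$. For this $a$, the rest of $\eps$ solves the completed instance by Lemma~\ref{lem:delta}(a).

In Step (3), the identity in Lemma~\ref{lem:delta}(c) shows that either $\eps_{01}-\eps_{10}$ solves the shadow instance, or $\eps_{aa}$ solves the twice restricted instance for a relevant $a$. In the first case, Step (3)(a) produces $\eps$. In the second case, the inequality in Lemma~\ref{lem:delta}(c) shows that $\eps_{ab}$ or $\eps_{ba}$ has weight less than $\frac12\binom{N-1}{k}=\frac12\delta(k,k-1;N-1)$. By symmetry, assume that it is $\eps_{ab}$. The first completion applies because $a$ is relevant, and it recovers $\eps_{ab}$. Now $\eps|_{x_i=a}$ is known, and the second completion succeeds by Lemma~\ref{lem:delta}(a).

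For the running time, let $n,k$ denote the original parameters and put $\ell=\binom nk$. Note that $n\le\ell$ and $2^k\le\ell$. Each call takes $\ell^{O(1)}$ steps apart from its subcalls, whether or not its instance has a solution. We only have to count the calls.

Say that a call is \emph{wide} if its two multiplicities differ by at least $2$. The smaller multiplicity never increases, so a call that is not wide has at most $2k+1$ coordinates. Its recursion tree has depth at most $4k+2$ and bounded branching, and hence has size $2^{O(k)}=\ell^{O(1)}$.

Now describe a call by its multiplicities $r'\ge k'$ and by $d'=r'+k'-N'$, where $N'$ is its level parameter. A wide call that passes Step (1) has $0\le d'<k'$, and its four subcalls have parameters
\[
(r'-1,k',d'),\quad(r',k'-1,d'),\quad(r',k'-1,d'-1),\quad(r'-1,k',d'-1).
\]
All but the first decrease $k'+d'$. A path from the root through wide calls thus has length at most $n$ and uses the last three types at most $2k$ times. The number of such paths is at most
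\[
(n+1)\,3^{2k}\sum_{i\le2k}\binom ni\le(n+1)\,9^k\bigl((k+1)\ell\bigr)^2=\ell^{O(1)}.
\]
Multiplying the two counts completes the proof.
\end{proof}

\section{Concluding remarks}
Theorem~\ref{thm:decoder} covers only two letters. For larger alphabets, the base in Lemma~\ref{lem:retraction} depends on the codeword, and Proposition~\ref{prop:critical} is a counting argument with no evident algorithmic form. We do not know whether every multislice code can be decoded up to half its distance in polynomial time. The local decoding and list decoding questions of \cite{ABSSW} are not addressed here.

It would also be useful to classify the words of minimum weight. The answer cannot consist only of the words in Proposition~\ref{prop:upper}. For example, on the $(k+1,k)$-slice with $1\le d<k$, the polynomial $\prod_{i\le d+1}x_i-\prod_{i\le d+1}(x_i-1)$ has the same weight as a monomial of degree $d$.

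Finally, when the letters are elements of a field, one may grade functions by polynomial degree, as is also done in \cite{ABSS2}. Theorem~\ref{thm:main} gives a lower bound for these smaller codes, but it does not determine their distance for $s\ge3$.

\end{document}
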